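# Green's functions of parabolic systems in time-varying domains: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Kim constructed Green's functions for parabolic systems with bounded measurable coefficients in time-varying domains, assuming an interior Hölder estimate. We give a short, self-contained proof of their theorem, including the solvability of the underlying boundary value problem. The Green's function is defined on each time slice by the Riesz representation theorem, and its estimates come from one weighted energy inequality. Their two global Gaussian bounds then follow from one application of the Cauchy–Schwarz inequality.

## 1. Introduction

### Setting

Points of $\mathbb R\times\mathbb R^d$ are $X=(t,x)$ and $Y=(s,y)$, with the metric $|X-Y|=\sqrt{|t-s|}\vee|x-y|$. The open ball is $Q(X,R)$. Its parts before and after time $t$ are $Q_-(X,R)$ and $Q_+(X,R)$. We write $[u]_{\mu;Q}$ for the $\mu$-Hölder seminorm in this metric, and
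$$\langle u\rangle_Q=\Big(\frac1{|Q|}\int_Q|u|^2\Big)^{1/2}.$$
The norm and inner product of $L^2(\mathbb R^d)$ are $\|\cdot\|$ and $(\cdot,\cdot)$.

For $\mathbb R^m$-valued functions, let
$$Lu=u_t-\operatorname{div}(A\,Du),\qquad L^*v=-v_t-\operatorname{div}(A^TDv).$$
Here $A(X)$ is a linear map of $\mathbb R^{m\times d}$, measurable in $X$, with $A\xi\cdot\xi\ge\nu|\xi|^2$ and $|A\xi|\le\nu^{-1}|\xi|$ for some $\nu\in(0,1]$.

Let $\Omega\subsetneq\mathbb R^{d+1}$ be open. We assume there are $M,R_a>0$ such that for each $X_0\in\partial\Omega$, after a rotation of the $x$-axes,
$$\Omega\cap Q(X_0,R_a)=\{x^d>\gamma(t,x')\}\cap Q(X_0,R_a),$$
where $\gamma$ is $M$-Lipschitz in the parabolic metric. This covers the time-varying $H_1$ domains and the $H_1$ graph domains of [DK]. Let $\omega(t)=\{x:(t,x)\in\Omega\}$, and let $\rho(X)$ be the distance from $X$ to the complement of $\Omega$. Functions on $\Omega$ are extended by zero.

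Put
$$\|u\|_{V(U)}^2=\operatorname*{ess\,sup}_t\|(1_Uu)(t)\|^2+\int_U|Du|^2 .$$
A *weak solution* in $U$ is a distributional solution for which this norm is finite. For a closed interval $I$, let $\mathring V(I)$ be the closure in $V(I\times\mathbb R^d)$ of the restrictions of functions in $C_c^\infty(\Omega)$. This is the space $\mathring V^{0,1}_2$ of [DK]. Its elements are continuous in $t$ with values in $L^2$, and tend to $0$ in $L^2$ at infinite ends of $I$.

**Condition (IH).** There are $\mu\in(0,1]$, $R_c\in(0,\infty]$ and $C_0$ with the following property. If $X\in\Omega$ and $R<R_X:=\rho(X)\wedge R_c$, then every weak solution of $Lu=0$ in $Q_-(X,R)$ satisfies
$$[u]_{\mu;Q_-(X,R/2)}\le C_0R^{-\mu}\langle u\rangle_{Q_-(X,R)} .$$
The same holds for $L^*$ with $Q_+$ in place of $Q_-$.

A *Green's function* of $L$ is an $m\times m$ matrix function $G(X,Y)$, defined for $X\ne Y$ in $\Omega$, with these properties.

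- **(G1)** For every $Y$, the functions $G(\cdot,Y)$ and $DG(\cdot,Y)$ are locally integrable in $\Omega$, and $LG(\cdot,Y)=\delta_YI_m$.
- **(G2)** For every $Y$ and $R>0$, $G(\cdot,Y)$ is a limit in $V(\Omega\setminus Q(Y,R))$ of functions in $C_c^\infty(\Omega)$.
- **(G3)** For $f\in C_c^\infty(\Omega)$, the function $v(Y)=\int_\Omega G(X,Y)^Tf(X)\,dX$ lies in $\mathring V(\mathbb R)$ and solves $L^*v=f$.

Interchanging $L$ and $L^*$ defines a Green's function of $L^*$. Uniqueness means equality almost everywhere, hence everywhere for kernels continuous off the diagonal.

**Theorem A** ([DK, Theorem 3.1]). *Assume (IH). Then $L$ and $L^*$ have unique Green's functions $G$ and $G^*$, and the following hold.*

**(a)** *$G$ is locally $\mu$-Hölder continuous off the diagonal, $G(X,Y)=0$ for $t<s$, and $G^*(Y,X)=G(X,Y)^T$.*

**(b)** *For $\psi\in L^2(\omega(s))$, the function $u(X)=\int_{\omega(s)}G(X,s,y)\psi(y)\,dy$ is the unique solution in $\mathring V([s,\infty))$ of $Lu=0$, $u(s)=\psi$. If $\psi$ is continuous at $x_0\in\omega(s)$, then $u(X)\to\psi(x_0)$ as $X\to(s,x_0)$ with $t>s$.*

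**(c)** *For $Y\in\Omega$, $g=G(\cdot,Y)$ and $0<R<R_Y$:*

- (i) $\|g\|_{L^{2+4/d}(\Omega\setminus Q(Y,R))}+\|g\|_{V(\Omega\setminus Q(Y,R))}\le NR^{-d/2}$;
- (ii) $\|g\|_{L^p(Q(Y,R))}\le NR^{-d+(d+2)/p}$ for $1\le p<\frac{d+2}d$;
- (iii) $|\{|g|>\lambda\}|\le N\lambda^{-(d+2)/d}$ for $\lambda>(R_Y/2)^{-d}$;
- (iv) $\|Dg\|_{L^p(Q(Y,R))}\le NR^{-d-1+(d+2)/p}$ for $1\le p<\frac{d+2}{d+1}$;
- (v) $|\{|Dg|>\lambda\}|\le N\lambda^{-(d+2)/(d+1)}$ for $\lambda>(R_Y/2)^{-d-1}$;
- (vi) $|g(X)|\le N|X-Y|^{-d}$ if $0<|X-Y|<R_Y/2$;
- (vii) $|g(X)-g(X')|\le N|X-X'|^\mu|X-Y|^{-d-\mu}$ if $2|X-X'|<|X-Y|<R_Y/2$.

*The time-reversed statements hold for $G^*$. The constant $N$ depends only on $d,m,\nu,\mu,C_0$, and on $p$ in (ii) and (iv).*

We have corrected two misprints in [DK]. The transpose in (G3) is omitted there, and the threshold in (v) is printed as $(R_Y/2)^{-d}$. The appendix shows that (v) is false with that threshold.

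### Earlier proofs

The only proof of Theorem A that I know is that of Dong and Kim [DK]. It takes solvability and the energy identity from Brown, Hu and Lieberman [BHL], and follows the construction of Cho, Dong and Kim [CDK] for cylinders. That construction mollifies $\delta_Y$ and proves an $L^\infty$ estimate for the inhomogeneous adjoint system. It deduces $L^p$ bounds and then pointwise bounds for the approximate kernels, and passes to a weak limit. Symmetry and the representation formula need further limiting arguments, and the pointwise initial values need four more lemmas. The two Gaussian bounds are proved separately, following [CDK2].

Later papers [AE, AN, Ba] start from the solution operator, as we do. They treat a fixed spatial domain, and their pointwise bounds use local boundedness uniformly over that domain. Condition (IH) does not provide this near $\partial\Omega$. For scalar equations in time-varying domains one can use the maximum principle; see [Ny] and [Di, §3].

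### What is new

The contribution is the proof. A single estimate, (9) below, both produces the kernel and controls it at the pole. There are no approximate kernels, no compactness argument and no regularity theory for inhomogeneous systems. Symmetry and the representation formula are immediate from the construction. Section 5 also recovers the other two theorems of [DK], together with a Gaussian bound under (IH) alone that is not stated there.

The ingredients have classical sources. Lemma 1 reproves the energy identity of [BHL] by the familiar method of a boundary cutoff and a Hardy-type inequality. The existence argument in Lemma 2 is Lions's [Li]. The weight in Lemma 3 is Aronson's [Ar]. For heat kernels on manifolds, the Riesz construction and the use of Gaussian-weighted $L^2$ norms appear in Grigor'yan's work [Gr1, Gr2]. The passage from (i) to (ii)–(v) is standard; compare [CDK].

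No result of those papers is assumed. Besides elementary real and Hilbert space analysis, we use three textbook facts.

- **Lions's lemma** [Te, Ch. III, Lemma 1.2]. If $I$ is compact, $u\in L^2(I;H^1(\mathbb R^d))$ and $u_t\in L^2(I;H^{-1}(\mathbb R^d))$, then $u\in C(I;L^2)$, and $\|u\|^2$ is absolutely continuous with derivative $2\langle u_t,u\rangle$.
- **Poincaré's inequality.** If $B$ is a ball of radius $k\varepsilon$ and $h\in H^1(B)$ vanishes on a ball of radius $\varepsilon$ in $B$, then $\int_B|h|^2\le C(d,k)\,\varepsilon^2\int_B|Dh|^2$.
- **The Gagliardo–Nirenberg inequality.** For $h\in H^1(\mathbb R^d)$, $\int|h|^{2+4/d}\le C(d)\|h\|^{4/d}\|Dh\|^2$.

All hypotheses are invariant under reversing time and interchanging $L$ and $L^*$. We use the reversed form of each statement freely. Constants whose dependence does not matter are denoted by $C$.

## 2. The Cauchy–Dirichlet problem

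This section does not use (IH). For $I=[a,b]$, let $H$ be the closure of $C_c^\infty(\Omega)$ in $L^2(I;H^1(\mathbb R^d))$.

**Lemma 1.** *Let $u\in H$ satisfy $u_t=f+\operatorname{div}F$ in $\Omega\cap\{a<t<b\}$, with $f,F\in L^2$. Then $u\in\mathring V(I)$. For every bounded Lipschitz function $\theta(t,x)$, the function $\|\theta u\|^2$ is absolutely continuous on $I$, and*
$$\frac12\frac d{dt}\|\theta u\|^2=e_\theta(t):=\int\Big(\theta\theta_t|u|^2+\theta^2f\cdot u-F\cdot D(\theta^2u)\Big)dx.\tag{1}$$

*Proof.* We first show that every $u\in H$ satisfies
$$\varepsilon^{-2}\int_I\int_{\{\rho<\varepsilon\}}|u|^2\longrightarrow0\qquad(\varepsilon\to0).\tag{2}$$
Let $(M+2)\varepsilon<R_a$, and let $X\in\Omega$ satisfy $\rho(X)<\varepsilon$. Choose $X_0\in\partial\Omega$ with $|X-X_0|<\varepsilon$. In the coordinates at $X_0$, the ball $B(x_0-(M+1)\varepsilon e_d,\varepsilon)$ misses $\omega(t)$ and lies in $B(x,(M+3)\varepsilon)$. Thus Poincaré's inequality applies to $u(t)$ on the larger ball.

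For fixed $t$, sum over a maximal $\varepsilon$-separated set of such points $x$. The larger balls have bounded overlap, so the expression in (2) is at most $C\|u\|_H^2$. It vanishes for small $\varepsilon$ when $u\in C_c^\infty(\Omega)$. Hence (2) follows by density.

If $\theta$ vanishes on $\{\rho<\delta\}$ for some $\delta>0$, then
$$(\theta u)_t=\theta_tu+\theta f-F\,D\theta+\operatorname{div}(\theta F)\quad\text{in }(a,b)\times\mathbb R^d,$$
and (1) is Lions's lemma applied to $\theta u$.

To remove this restriction, mollify $1_{\{\rho>\varepsilon/2\}}$ at parabolic scale $\varepsilon/4$. We obtain $0\le\eta_\varepsilon\le1$, equal to $0$ on $\{\rho<\varepsilon/4\}$ and to $1$ on $\{\rho\ge\varepsilon\}$, with $|\partial_t\eta_\varepsilon|+|D\eta_\varepsilon|^2\le C\varepsilon^{-2}$. As $\varepsilon,\varepsilon'\to0$,
$$e_{\theta\eta_\varepsilon}\to e_\theta\quad\text{and}\quad e_{\eta_\varepsilon-\eta_{\varepsilon'}}\to0\qquad\text{in }L^1(I).$$
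Indeed, the terms containing a derivative of $\eta_\varepsilon$ are bounded by $C(\varepsilon^{-2}|u|^2+\varepsilon^{-1}|u||F|)1_{\{\rho<\varepsilon\}}$, so their integrals tend to zero by (2). The other terms converge by dominated convergence.

By (2) we also have $\eta_\varepsilon u\to u$ in $L^2(I;H^1)$. Apply the inequality $\sup_Ih\le|I|^{-1}\int_Ih+\int_I|h'|$ to $h=\|(\eta_\varepsilon-\eta_{\varepsilon'})u\|^2$. It shows that $\eta_\varepsilon u$ also converges in $C(I;L^2)$. We may therefore pass to the limit in (1) for $\theta\eta_\varepsilon$.

Finally, $\eta_\varepsilon u\in\mathring V(I)$: reflect it across $t=a$ and $t=b$, cut off at large $|x|$, and mollify. Hence $u\in\mathring V(I)$. ∎

If $u\in H$ and $Lu=0$, then (1) with $F=A\,Du$ and Young's inequality give the **weighted energy inequality**
$$\frac d{dt}\|\theta u\|^2+\nu\|\theta Du\|^2\le\int\big(2\theta\theta_t+4\nu^{-3}|D\theta|^2\big)|u|^2\,dx.\tag{3}$$
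Polarizing (1) with $\theta=1$ gives, for $u,v\in H$, $f\in L^2$ and $\varphi\in C_c^\infty(\Omega)$,
$$\frac d{dt}(u,\varphi)=(u,\varphi_t)-(A\,Du,D\varphi)+(f,\varphi)\qquad\text{if }Lu=f,\tag{4}$$
$$\frac d{dt}(u,v)=-(u,f)\qquad\text{if }Lu=0,\ L^*v=f.\tag{5}$$
The integrated form of (4) is the definition of a solution of the initial value problem in [DK].

**Lemma 2.** *For $\psi\in L^2(\omega(s))$ and $f\in C_c^\infty(\Omega)$, there is a unique $u\in\mathring V([s,\infty))$ with $Lu=f$ for $t>s$ and $u(s)=\psi$.*

*Proof.* Uniqueness on each interval $I=[s,b]$ follows from (3) with $\theta=1$.

For existence on $I$, consider $\varphi\in C_c^\infty(\Omega)$ with $\varphi(b)=0$, and define $S\varphi\in H$ by
$$(w,S\varphi)_H=\int_I\big[-(w,\varphi_t)+(A\,Dw,D\varphi)+(w,\varphi)\big]dt\qquad(w\in H).$$
Taking $w=\varphi$ gives $\nu\|\varphi\|_H^2+\frac12\|\varphi(s)\|^2\le\|\varphi\|_H\|S\varphi\|_H$. Hence $\|\varphi\|_H+\|\varphi(s)\|\le C\|S\varphi\|_H$, and
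$$S\varphi\longmapsto(\psi,\varphi(s))+\int_Ie^{s-t}(f,\varphi)\,dt$$
is a well-defined bounded functional on the range of $S$. Represent it by $w\in H$. Then $Lw+w=e^{s-t}f$. Lemma 1 gives $w\in\mathring V(I)$, and comparison with (4) gives $w(s)=\psi$. Put $u=e^{t-s}w$. By uniqueness, these solutions agree as $b$ varies.

It remains to treat $t\to\infty$. By starting at a later time we may assume $f=0$. By (3), $\|u(t)\|$ is nonincreasing and $\int_s^\infty\|Du\|^2<\infty$. It suffices to show that $\|u(t)\|\to0$, since smooth time cutoffs of $u$ then converge to $u$ in the $V$-norm.

The maps $\psi\mapsto u(t)$ are contractions, so we may assume that $\psi$ has bounded support. Taking $\theta=|x|\wedge k$ in (3) and letting $k\to\infty$ gives $\||x|u(t)\|^2\le C(1+t-s)$. Integration by parts gives Heisenberg's inequality $d\|u\|^2\le2\||x|u\|\,\|Du\|$. Therefore
$$\int_s^\infty\frac{\|u(t)\|^4}{1+t-s}\,dt<\infty,$$
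and the monotone function $\|u(t)\|$ tends to $0$. ∎

For $f=0$, write $u(t)=P_{t,s}\psi$. Uniqueness gives $P_{t,s}=P_{t,\tau}P_{\tau,s}$ for $s<\tau<t$. By (5), the adjoint operators solve the backward problem: $v(s)=P_{t,s}^*\psi$ is the solution of $L^*v=0$ with $v(t)=\psi$.

## 3. The kernel

Assume (IH) from now on. A function is bounded by its mean modulus plus its oscillation, so (IH) gives
$$\sup_{Q_-(X,R/2)}|u|+R^\mu[u]_{\mu;Q_-(X,R/2)}\le N\langle u\rangle_{Q_-(X,R)}\qquad(R<R_X).\tag{6}$$
We always use the continuous representative of a solution. By continuity in $L^2$, it represents $P_{t,s}\psi$ for *every* $t>s$.

Throughout, $T=t-s$ and $\kappa=\nu^3/16$.

**Lemma 3.** *If $u=P_{\cdot,s}\psi$, $t>s$ and $0<r\le\sqrt T$, then*
$$\langle u\rangle_{Q_-(X,r)}\le C(d)\,r^{-d/2}\,\big\|e^{-\kappa|x-\cdot|^2/T}\psi\big\|.$$

*Proof.* For $s\le\tau\le t$, put $\sigma=T+t-\tau$ and $\theta(\tau,z)=\exp(-2\kappa|z-x|^2/\sigma)$. Then
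$$2\theta\theta_\tau+4\nu^{-3}|D\theta|^2=(-4\kappa+64\nu^{-3}\kappa^2)\,|z-x|^2\sigma^{-2}\theta^2=0.$$
By (3), $\|(\theta u)(\tau)\|\le\|\theta(s)\psi\|=\|e^{-\kappa|x-\cdot|^2/T}\psi\|$. Since $\theta\ge e^{-2\kappa}$ on $Q_-(X,r)$, the claim follows. ∎

Lemma 3 and (6), with $r=\frac12(\sqrt T\wedge R_X)$, give
$$|(P_{t,s}\psi)(x)|\le N(\sqrt T\wedge R_X)^{-d/2}\,\big\|e^{-\kappa|x-\cdot|^2/T}\psi\big\|.\tag{7}$$
The reversed estimate holds for $(P_{t,s}^*\psi)(y)$.

**Definition.** For $t>s$, the Riesz representation theorem gives matrix functions $G(t,\cdot,Y)\in L^2(\omega(t))$ and $G^*(s,\cdot,X)\in L^2(\omega(s))$ such that
$$(P_{t,s}^*\psi)(y)=\int G(t,x,Y)^T\psi(x)\,dx,\qquad(P_{t,s}\psi)(x)=\int G^*(s,y,X)^T\psi(y)\,dy.\tag{8}$$
For $t\le s$, set both kernels equal to zero. By duality, the reversed form of (7) says that
$$\boxed{\ \big\|e^{\kappa|\cdot-y|^2/T}\,G(t,\cdot,Y)\big\|\le N(\sqrt T\wedge R_Y)^{-d/2}.\ }\tag{9}$$

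**Symmetry and representation.** Let $s<\tau<t$. Inserting $P_{t,s}^*=P_{\tau,s}^*P_{t,\tau}^*$ in (8) gives
$$G(t,\cdot,Y)=P_{t,\tau}\,G(\tau,\cdot,Y),$$
column by column. Thus $G(\cdot,Y)$ is a solution in $\mathring V([\tau,\infty))$ for every $\tau>s$, and we take its continuous representative on $\Omega\cap\{t>s\}$. Evaluating it at $X$ by the second formula in (8) gives
$$G(X,Y)=\int G^*(\tau,z,X)^T\,G(\tau,z,Y)\,dz.\tag{10}$$
The reversed argument expresses $G^*(Y,X)$ as the transpose of the same integral. Hence $G^*(Y,X)=G(X,Y)^T$, and (8) becomes the representation formula in (b).

The next lemma gives the rest of (b). In it, $P_{t,s}$ acts on the restriction of $\psi$ to $\omega(s)$.

**Lemma 4.** *Let $X_0=(t_0,x_0)\in\Omega$, and let $\psi\in L^2(\mathbb R^d)$ be continuous at $x_0$. Then $(P_{t,s}\psi)(x)\to\psi(x_0)$ as $x\to x_0$ and $s,t\to t_0$ with $s<t$.*

*Proof.* Fix $R<R_{X_0}/4$. Write $\psi=c1_B+\psi_1$, where $c=\psi(x_0)$ and $B=B(x_0,2R)$. By (7), for small $T$,
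$$|(P_{t,s}\psi_1)(x)|^2\le NT^{-d/2}\int e^{-2\kappa|x-y|^2/T}|\psi_1(y)|^2\,dy.$$
This tends to $0$, because $|\psi_1|^2$ is integrable and tends to $0$ at $x_0$.

Define $w(\tau)=P_{\tau,s}(c1_B)-c1_B$ for $\tau>s$, and $w(\tau)=0$ for $\tau\le s$. Constants solve the system and $w$ has initial value zero. Hence, by (4), $w$ is a weak solution in all of $Q(X_0,2R)$. Also $\|w(\tau)\|\le2\|c1_B\|$. For $X\in Q(X_0,R)$, estimate (6) therefore gives
$$|w(X)|^2\le NR^{-d-2}\int_s^t\|w(\tau)\|^2\,d\tau\le N|c|^2R^{-2}\,T\longrightarrow0.\qquad∎$$

## 4. Completion of the proof of Theorem A

Fix $Y$ and put $g=G(\cdot,Y)$.

**Step 1: (i) and (G2).** For $0<R\le R_Y$ and every $t$,
$$\int_{\{x:\,|X-Y|\ge R\}}|g(t,x)|^2\,dx\le NR^{-d}.\tag{11}$$
For $T\ge R^2$ this is immediate from (9). For $0<T<R^2$, the integral is over $|x-y|\ge R$, so (9) bounds it by $NT^{-d/2}e^{-2\kappa R^2/T}$. This proves (11), and also shows that the integral tends to $0$ as $t\downarrow s$.

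Choose a smooth $0\le\theta\le1$ that equals $0$ on $Q(Y,R/2)$ and $1$ outside $Q(Y,R)$, with $|\theta_t|+|D\theta|^2\le NR^{-2}$. Integrate (3) over $(\tau,\infty)$ and let $\tau\downarrow s$. Using (11) with radius $R/2$, we obtain
$$\sup_t\|\theta g\|^2+\int\|D(\theta g)\|^2\,dt\le NR^{-d}.$$
The Gagliardo–Nirenberg inequality, integrated in $t$, now gives (i).

Moreover, $\theta g\in\mathring V([\tau,\infty))$ for every $\tau>s$, and $\|(\theta g)(\tau)\|\to0$ as $\tau\downarrow s$. Cutting off in time near $s$ shows that $\theta g\in\mathring V(\mathbb R)$. This gives (G2).

**Step 2: (ii)–(v).** Let $(h,q,\alpha)$ be either $(g,\,2+4/d,\,d)$ or $(Dg,\,2,\,d+1)$. In both cases (i) gives
$$\int_{\Omega\setminus Q(Y,R)}|h|^q\le NR^{d+2-\alpha q}.$$
If $\alpha p<d+2$, then $p<q$, and Hölder's inequality gives
$$\int_{Q(Y,R)\setminus Q(Y,R/2)}|h|^p\le NR^{d+2-\alpha p}.$$
Summing over the radii $2^{-j}R$ proves (ii) and (iv). By Chebyshev's inequality,
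$$|\{|h|>\lambda\}|\le NR^{d+2}+N\lambda^{-q}R^{d+2-\alpha q}.$$
Taking $R=\lambda^{-1/\alpha}$ proves (iii) and (v).

**Step 3: (G1).** By Steps 1 and 2, $g$ and $Dg$ are locally integrable. Let $g_k$ be the $k$-th column of $g$, and let $\varphi\in C_c^\infty(\Omega)$. For $\tau>s$, (4) and (8) give
$$\int_{\{t>\tau\}}\big(-g_k\cdot\varphi_t+A\,Dg_k\cdot D\varphi\big)=(g_k(\tau),\varphi(\tau))=\big(P_{\tau,s}^*\varphi(\tau)\big)^k(y).$$
Let $\tau\downarrow s$. By the reversed form of (7), replacing $\varphi(\tau)$ by $\varphi(s)$ on the right costs at most $N\sup|\varphi(\tau)-\varphi(s)|$, which tends to $0$. By the reversed form of Lemma 4, the right side therefore tends to $\varphi^k(Y)$. This is (G1).

**Step 4: continuity, (vi) and (vii).** By Steps 1 and 3, $g$ is a weak solution away from $Y$, also across the slice $t=s$. Its continuous representative vanishes for $t<s$, hence also for $t=s$, so it agrees with our definition. Estimates (6) and (11) give Hölder bounds in $X$ that are locally uniform in $(X,Y)$ off the diagonal. By symmetry the same holds in $Y$. This completes (a).

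Now let $R=|X-Y|<R_Y/2$ and $|Z-X|\le R/2$. Then $R_Z>R/2$, and $Q_-(Z,R/4)$ misses $Q(Y,R/4)$. By (11) and (6),
$$\sup|g|+R^\mu[g]_\mu\le NR^{-d}\quad\text{on the closure of }Q_-(Z,R/8).$$
Taking $Z=X$ gives (vi). For (vii) with $|X-X'|\le R/8$, take $Z$ to be the later of $X$ and $X'$. If $|X-X'|>R/8$, use the bound for $|g|$ at both points.

**Step 5: (G3) and uniqueness.** Let $f\in C_c^\infty(\Omega)$. The reversed form of Lemma 2 gives $v\in\mathring V(\mathbb R)$ that solves $L^*v=f$ and vanishes for large times. For $\psi\in C_c^\infty(\omega(s))$, (5) and (b) give
$$(\psi,v(s))=\int_s^\infty(P_{t,s}\psi,f(t))\,dt=\int\psi(y)\cdot\int_\Omega G(X,s,y)^Tf(X)\,dX\,dy.$$
Fubini's theorem applies by (i) and (ii). This proves (G3).

Let $G'$ be another Green's function. For each $f$, the difference $w$ of the two functions in (G3) lies in $\mathring V(\mathbb R)$ and solves $L^*w=0$. By the reversed form of (3), $\|w(t)\|$ is nondecreasing. It tends to $0$ at $+\infty$, so $w=0$. Letting $f$ run through a countable dense family of test functions gives $G'(\cdot,Y)=G(\cdot,Y)$ a.e., for a.e. $Y$.

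Reversing time gives the statements for $G^*$. Theorem A is proved. ∎

## 5. The global Gaussian bounds

The other two theorems of [DK] assume estimates up to the boundary. Fix $R_{\max}\in(0,\infty]$. Consider all $X\in\Omega$, all $R<R_{\max}$, and all weak solutions of $Lu=0$ in $\Omega\cap Q_-(X,R)$ that vanish on $\partial\Omega\cap Q_-(X,R)$. Vanishing means being a $V$-limit of smooth functions that are zero near that set. With $u$ extended by zero, the two conditions are
$$\text{(LB)}\qquad\sup_{Q_-(X,R/2)}|u|\le N_0\langle u\rangle_{Q_-(X,R)},$$
$$\text{(LH)}\qquad[u]_{\mu;Q_-(X,R/2)}\le N_1R^{-\mu}\langle u\rangle_{Q_-(X,R)},$$
each together with its reversed form for $L^*$. Condition (LH) contains (IH), and it implies (LB) by the argument for (6).

Let $d^-(X)$ be the distance from $X$ to the part of $\partial\Omega$ at times $\le t$. Define $d^+(X)$ in the same way with times $\ge t$.

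**Theorem B.** *Assume (IH), and let $T=t-s>0$.*

1. *With $N$ as in Theorem A,*
$$|G(X,Y)|\le N(\sqrt T\wedge R_X)^{-d/2}(\sqrt T\wedge R_Y)^{-d/2}e^{-\kappa|x-y|^2/T}.$$
2. ([DK, Theorem 3.11]) *Under (LB), with $N=N(d,m,\nu,N_0)$,*
$$|G(X,Y)|\le N(\sqrt T\wedge R_{\max})^{-d}e^{-\kappa|x-y|^2/T}.$$
3. ([DK, Theorem 3.16]) *Under (LH), with $\ell=R_{\max}\wedge|X-Y|$ and $N=N(d,m,\nu,\mu,N_1)$,*
$$|G(X,Y)|\le N\Big(1\wedge\frac{d^-(X)}\ell\Big)^\mu\Big(1\wedge\frac{d^+(Y)}\ell\Big)^\mu(\sqrt T\wedge R_{\max})^{-d}e^{-\kappa|x-y|^2/(2T)}.$$

*Proof.* Take $\tau=(s+t)/2$, and put
$$E^*=\big\|e^{2\kappa|\cdot-x|^2/T}G^*(\tau,\cdot,X)\big\|,\qquad E=\big\|e^{2\kappa|\cdot-y|^2/T}G(\tau,\cdot,Y)\big\|.$$
Since $|x-y|^2\le2|x-z|^2+2|z-y|^2$, the Cauchy–Schwarz inequality in (10) gives
$$|G(X,Y)|\le E^*E\,e^{-\kappa|x-y|^2/T}.$$
Part 1 follows from (9) and its reversed form.

Let $r=\frac12(\sqrt T\wedge R_{\max})$ and $u=P_{\cdot,\tau}\psi$. Under (LB), $|u(X)|\le N_0\langle u\rangle_{Q_-(X,r)}$. Lemma 3 and duality give $E^*\le Nr^{-d/2}$, and likewise $E\le Nr^{-d/2}$. This proves part 2.

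Under (LH), we have the stronger bound
$$|u(X)|\le N\big(1\wedge d^-(X)/r\big)^\mu\langle u\rangle_{Q_-(X,r)}.$$
If $d^-(X)\ge r/2$, this follows from (LB). Otherwise, take a boundary point realizing $d^-(X)$. It is a limit of points of $Q_-(X,r/2)$ lying below the boundary graph, where $u=0$, so the bound follows from (LH).

Thus $E^*$ gains the factor $(1\wedge d^-(X)/r)^\mu$, and $E$ gains $(1\wedge d^+(Y)/r)^\mu$. Finally,
$$1\le\ell/r\le2\big(1\vee|x-y|/\sqrt T\big).$$
Replacing $r$ by $\ell$ in these two factors costs at most $(\ell/r)^{2\mu}$, which half of the Gaussian exponent absorbs. ∎

## Appendix: the threshold in (v)

This appendix is not used above. It shows that the threshold $(R_Y/2)^{-d}$, printed in [DK] and in [CDK], must be corrected.

Suppose (v) held with that threshold. Parabolic dilation by a factor $k$ preserves $d,m,\nu,\mu,C_0$. Applying (v) to the dilated problem and scaling back gives the same inequality for $\lambda>k^{-1}(R_Y/2)^{-d}$, and hence for all $\lambda>0$. Take $\Omega=\mathbb R\times B_1$ and $U=(0,1)\times B_1$. Integrating the inequality for $G^*$ in $\lambda$ gives
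$$\sup_X\int_U|D_yG(X,Y)|\,dY\le N,\quad\text{with }N\text{ independent of }R_c.\tag{12}$$

For $d=m=3$, De Giorgi [DG] found bounded, strongly elliptic coefficients $A(x)$ for which the unbounded function
$$h(x)=x|x|^{-\beta},\qquad\beta=\tfrac32(1-17^{-1/2})>1,$$
lies in $H^1(B_1)$ and solves $\operatorname{div}(A\,Dh)=0$.

Let $A_j$ be mollifications of $A$, with operators $L_j$ and Green's functions $G_j$. On sufficiently small cylinders, rescaled to unit size, $A_j$ has Lipschitz constant at most $1$. The interior Schauder estimate for parabolic systems (see [Sc]) then gives (IH) with $\mu=\frac12$ and with $C_0$ independent of $j$. Only $R_c$ depends on $j$, so (12) holds uniformly for the $G_j$.

Choose $\zeta\in C_c^\infty(U)$ with $\zeta=1$ near $(\frac12,0)$ and $D\zeta=0$ near $\{x=0\}$. Put $u=\zeta h$. Then
$$Lu=\big[\zeta_th-(A\,Dh)D\zeta\big]-\operatorname{div}\big(A(h\otimes D\zeta)\big).$$
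The bracket is bounded in $L^6(B_1)$ uniformly in $t$, so its Newtonian potential has bounded gradient. Hence $Lu=\operatorname{div}F$ in $\Omega$, with $F$ bounded and zero outside $U$.

Take uniformly bounded $F_j\in C_c^\infty(U)$ with $F_j\to F$ in $L^2$, and put $u_j(X)=\int G_j(X,Y)\operatorname{div}F_j(Y)\,dY$. By (12), the $u_j$ are uniformly bounded. On the other hand,
$$L_j(u_j-u)=\operatorname{div}\big(F_j-F+(A_j-A)Du\big),$$
and the field on the right tends to $0$ in $L^2$. Since $u_j-u$ vanishes for $t\le0$, (1) gives $u_j\to u$ in $V(\Omega)$. Then $u$ is bounded, a contradiction.
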